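\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,stmaryrd,booktabs,enumerate,parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\dbra}[1]{\llbracket #1\rrbracket}
\newcommand{\cond}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Af}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\WWKL}{\mathsf{WWKL}}
\newcommand{\SWWKL}{\mathsf{SWWKL}}
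\newcommand{\WSWWKL}{\mathsf{WSWWKL}}
\newcommand{\PPp}{\mathsf{P}^+}
\newcommand{\PPs}{\mathsf{P}}
\newcommand{\PPm}{\mathsf{P}^-}
\newcommand{\eps}{\epsilon}

\title{Perfectness of pathwise-random trees\\ and models of second-order arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a tree \emph{pathwise-random} when each of its paths is Martin-L\"of random. We prove that: (a) every tree of positive measure has a subtree of positive measure, without dead ends, which computes no perfect pathwise-random tree; and (b) subtrees with infinitely many paths can be added to trees of positive measure, repeatedly, without ever computing a perfect pathwise-random tree. From (b) we get an $\omega$-model in which every tree of positive measure has an infinite sequence of distinct paths, but some such tree has no perfect subtree. This is the separation left open by Barmpalias and Wang. Part (a) answers a question of Barmpalias and Zhang, and separates the two continuous covering properties of Greenberg, Miller and Nies.
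\end{abstract}

\section{Introduction}
A closed set of positive measure contains infinitely many points, and indeed a perfect set. Chong, Li, Wang and Yang \cite{CLWY} asked how hard it is to find such a perfect set. Barmpalias and Wang \cite{BW} approached this through trees of random reals, and obtained a chain of principles between weak K\"onig's lemma and weak weak K\"onig's lemma. They separated all consecutive principles in the chain except for one pair: infinitely many paths against a perfect subtree. Our aim is to:
\begin{itemize}
\item show that no lower bound on the width of a tree of random reals, not even positive measure, guarantees that it computes a perfect one;
\item obtain the missing separation.
\end{itemize}

A \emph{tree} is a set of binary strings closed under prefixes, and $[T]$ is the set of its infinite paths. The uniform measure on $2^\omega$ is $\mu$. A non-empty tree $T$ is
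\begin{itemize}
\item \emph{pruned} if it has no dead ends, and \emph{perfect} if every node has incomparable extensions in $T$;
\item \emph{positive} if $\mu([T])>0$;
\item \emph{pathwise-random} if every member of $[T]$ is Martin-L\"of random.
\end{itemize}
It has \emph{finite deficiency} if $|\sigma|-K(\sigma)$ is bounded on $T$, where $K$ is prefix-free complexity. Such a tree is pathwise-random.

\subsection{Our results on pathwise randomness}
Barmpalias and Zhang \cite{BZ1} asked whether every pruned tree of finite deficiency with infinitely many paths computes a perfect tree of finite deficiency. They gave a negative answer for reductions with computably bounded oracle-use, by means of a tree whose width has a computable unbounded lower bound. We remove the restriction on the use, with a tree whose width is within a constant factor of the maximum.

\begin{thm}\label{thm:positive}
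Every positive tree has a positive pruned subtree which computes no perfect pathwise-random tree. In particular, some positive pruned tree of finite deficiency computes no perfect pathwise-random tree.
\end{thm}

The given tree may have any Turing degree. In the other direction, by \cite{BW} some perfect tree of finite deficiency computes no positive tree of finite deficiency. So among pruned trees of finite deficiency, perfectness and positive measure are incomparable sources of computational power.

Following Greenberg, Miller and Nies \cite{GMN}, an oracle has the \emph{continuous covering property} if it computes a positive pruned subtree of each computable positive tree. It has the \emph{strong} continuous covering property if these subtrees can be chosen with positive measure above each of their nodes.

\begin{coro}\label{cor:covering}
The continuous covering property does not imply the strong continuous covering property.
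\end{coro}

To build a model we need a weakness property that survives repeated extensions. In \S\ref{sec:tame} we define the \emph{tame} reals, a class closed downward under Turing reducibility, and prove the following.

\begin{thm}\label{thm:tame}
\
\begin{enumerate}[(a)]
\item The computable reals are tame.
\item No tame real computes a perfect pathwise-random tree.
\item If $z$ is tame, every positive tree has a pruned subtree $S$ with infinitely many paths such that $z\oplus S$ is tame.
\end{enumerate}
\end{thm}

\subsection{Our results on compactness principles}
Table \ref{tab} lists the principles considered in \cite{BW}. Over $\RCA$,
\begin{equation}\label{eq:chain}
\WKL\to\PPp\to\PPs\to\PPm\to\WWKL .
\end{equation}
The first, second and fourth implications were shown in \cite{BW} to be strict; for the first see also \cite{GMN}. The third was left open there.

\begin{table}[ht]
\centering
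\begin{tabular}{lll}
\toprule
Principle & Given & There exists\\
\midrule
$\WKL$ & an infinite tree & a path\\
$\PPp$ & a positive tree & a positive perfect subtree\\
$\PPs$ & a positive tree & a perfect subtree\\
$\PPm$ & a positive tree & an infinite sequence of distinct paths\\
$\WWKL$ & a positive tree & a path\\
\bottomrule
\end{tabular}
\caption{The compactness principles in \eqref{eq:chain}.}\label{tab}
\end{table}

\begin{thm}[Model]\label{thm:model}
There is an $\omega$-model of $\RCA+\PPm+\neg\PPs$. Moreover, each positive tree in this model has a pruned subtree in the model with infinitely many paths, and the model contains no perfect pathwise-random tree.
\end{thm}

Hence none of the implications in \eqref{eq:chain} reverses, even over $\omega$-models.

\subsection{Background and related work}
Sufficiently random reals compute no perfect pathwise-random tree \cite{HJS,BW}. The sharp form is in \cite{BZ2}: a random real that computes a pruned tree of finite deficiency with infinitely many paths computes $\emptyset'$. These results do not distinguish $\PPm$ from $\PPs$, since they exclude solutions to both. Liu \cite{Liu} separated the discrete covering property from the continuous one, and Wang \cite{Wang} studies the jumps of perfect subtrees of positive trees. In set theory, Cicho\'n showed that random forcing adds no perfect set of random reals (see \cite{BJ}), and Brendle and Judah \cite{BrJ} showed the same for the square of the random algebra.

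Several ideas below come from earlier work. Forcing with sets of positive measure as reservoirs is used in \cite{CLWY,BW,GMN}. So is the device of making a forcing question $\Sigma^0_1$ by quantifying over all large reservoirs, which is standard in the reverse mathematics of Ramsey's theorem. The argument of \cite{BZ1} exploits the fact that, away from a single accumulation point, the oracle tree has only finitely many paths; our stems of finitely many reals play a similar role. Lemma \ref{lem:cover} is a variant of Frankl's exponential bounds for multiply intersecting families \cite{Frankl}, and axiom (G1) below is in the spirit of Kelley's intersection numbers \cite{Kelley}. For general background see \cite{DH,Simpson}; in particular, the $\omega$-models of $\RCA$ are the Turing ideals.

\subsection{Randomness, trees and measures}\label{sec:prelim}
We write $\dbra{\sigma}$ for the reals extending $\sigma$, and $\dbra{V}$ for the reals extending some member of $V$. For a measure $\nu$ we abbreviate $\nu(\dbra{\sigma})$, $\nu(\dbra{V})$ to $\nu(\sigma)$, $\nu(V)$, and we put $\mu_\sigma(X)=2^{|\sigma|}\mu(X\cap\dbra{\sigma})$. Throughout,
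\[
Q:=\{x:\forall n\ K(x\restr_n)\ge n-1\}.
\]
This is a $\Pi^0_1$ class of random reals with $\mu(Q)\ge 1/2$. We use the following universality property, from \cite[\S1.4]{BW}; see also \cite{HJS}.

\begin{lem}\label{lem:univ}
Every perfect pathwise-random tree computes a perfect tree $T$ with $[T]\subseteq Q$.
\end{lem}

Apart from this lemma, we only need one fact about $Q$.

\begin{lem}\label{lem:small}
If $\BB$ is a c.e.\ family of finite prefix-free sets with members of arbitrarily small measure, then $\dbra{V}\cap Q=\emptyset$ for some $V\in\BB$.
\end{lem}
\begin{proof}
Effectively in $i\geq 1$, find $V_i\in\BB$ with $\mu(V_i)\le 4^{-i}$. Then $\sum_i2^i\mu(V_i)\le1$, so by the Kraft--Chaitin theorem $K(\sigma)\le|\sigma|-i+O(1)$ for $\sigma\in V_i$. Take $i$ large.
\end{proof}

{\bf Trees.} Let $\TT$ be the effectively compact space of non-empty pruned trees. Its members code the non-empty closed subsets of $2^\omega$. A \emph{finite tree} of height $u$ is a non-empty set $G\subseteq 2^u$, whose members we call \emph{leaves}. If $G=S\cap2^u$ we write $G\prec S$ and call $G$ a \emph{prefix} of $S$.

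Symbols $\bar x,\bar y,\bar w$ denote finite tuples of reals, possibly empty, which we also treat as sets and as oracles. For non-empty closed $X$ let
\[
\cond{\bar y,X}:=\{S\in\TT: [S]=\bar y\cup X'\text{ for some non-empty closed }X'\subseteq X\}.
\]
This is a non-empty compact subset of $\TT$. We call $\bar y$ its \emph{stem} and $X$ its \emph{reservoir}. If $\bar w\subseteq X$ and $X'\subseteq X$, then $\cond{\bar y\bar w,X'}\subseteq\cond{\bar y,X}$.

{\bf Measures.} A closed set is \emph{positive} if it is not null. It is \emph{strongly positive} if it is non-empty and meets every cylinder in either the empty set or a positive set. For closed $C$ and $a>0$ let
\[
\MM(C,a):=\{\nu: \nu\text{ is a measure with }\nu\le\mu\restr C\text{ and }\nu(2^\omega)\ge a\}.
\]
This space is compact in the topology generated by the maps $\nu\mapsto\nu(\sigma)$. The support $\supp\nu$ of any of its members is a strongly positive subset of $C$. For positive closed $X$ we write $\supp X$ for the support of $\mu\restr X$. It is a subset of $X$ with the same measure.

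\section{Dense sets of colourings}\label{sec:comb}
Both constructions rest on the fact that a dense set of colourings has a few members which, between them, give every colour to almost every point. It is essential that the number of members does not depend on the density, and that the number of exceptional points does not depend on the size of the domain.

The \emph{density} of a set $A\subseteq r^Y$ of $r$-colourings of a finite set $Y$ is $|A|/r^{|Y|}$. Lists of colourings may contain repetitions.

\begin{lem}[Covering]\label{lem:cover}
Let $r\ge2$ and $s:=3r^2$. For each $\pi>0$ there is $k$ with the following property. If $Y$ is finite and $A\subseteq r^Y$ has density at least $\pi$, there are $\chi_1,\dots,\chi_s\in A$ such that all $r$ colours occur among $\chi_1(y),\dots,\chi_s(y)$, for all but at most $k$ points $y\in Y$.
\end{lem}
\begin{proof}
We define the $s$ colourings together, one point at a time. At each stage let $d_i>0$ be the density of $A$ among the extensions of the part of $\chi_i$ defined so far.

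Giving the next point colour $b$ under $\chi_i$ multiplies $d_i$ by a factor $q_i(b)\ge0$, and these $r$ factors have average $1$. So if $u_i:=\max_bq_i(b)-1$, then $u_i\ge0$ and $q_i(b)\ge1-ru_i$ for every $b$. Let $\beta:=1/(2r^2)$.

\emph{Case 1: some $u_i\ge\beta$.} Declare the point exceptional, and let each $\chi_i$ take a colour that maximizes $q_i$. Then $\prod_id_i$ grows by a factor of at least $1+\beta$.

\emph{Case 2: all $u_i<\beta$.} Choose $r$ indices with the smallest values of $u_i$, and let $u$ be the largest of these values. Use these $r$ colourings to give the point all $r$ colours. Let each of the others, of which there are at least $2r^2$, take a maximizing colour. Since $r^2u\le1/2$, the product $\prod_id_i$ is multiplied by at least
\[
(1-ru)^r(1+u)^{2r^2}\ge(1-r^2u)(1+2r^2u)\ge1 .
\]

The product is initially at least $\pi^s$, never decreases and never exceeds $1$. So there are at most $s\log(1/\pi)/\log(1+\beta)$ exceptional points. At the end each $d_i$ is positive, which means that $\chi_i\in A$.
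\end{proof}

\begin{lem}[Covering in many parts]\label{lem:parts}
For each $r\ge2$ and $c>0$ there are $R\geq 2$ and $t$ such that for each $\pi>0$ there is $k$ with the following property. Suppose that a finite set $Y$ is the disjoint union of $Y_1,\dots,Y_R$, and that $A\subseteq r^Y$ has density at least $\pi$. Then there are $\chi_1,\dots,\chi_t\in A$ such that, for every $F\subseteq Y$,
\[
\forall j\ |F\cap Y_j|>k\quad\Longrightarrow\quad |\{i:\chi_i\text{ omits some colour on }F\}|\le ct .
\]
\end{lem}
\begin{proof}
Let $s:=3r^2$, choose $R\geq 2$ with $r(1-1/s)^R\le c$, and let $t:=s^R$. Given $\pi$, let $k_0$ be the bound of Lemma \ref{lem:cover} for density $2^{-R}\pi$, and let $k:=tk_0$.

We build an $s$-branching tree of depth $R$. Each node at depth $j$ carries a colouring of $Y_1\cup\dots\cup Y_j$ among whose extensions $A$ has density at least $2^{-j}\pi$. Given such a node with $j<R$, the colourings of $Y_{j+1}$ that keep the density at least $2^{-j-1}\pi$ form a set of density at least $2^{-j-1}\pi$. Apply Lemma \ref{lem:cover} to this set to obtain the $s$ children. The $t$ nodes at depth $R$ carry members $\chi_1,\dots,\chi_t$ of $A$.

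In each $Y_j$, at most $k$ points are exceptional for some node at depth $j-1$. So if $F$ is as in the statement, we can pick a point $y_j\in F\cap Y_j$ that is exceptional for none, for each $j$. Fix a colour $b$. Every node at depth $j-1$ has a child that gives $y_j$ colour $b$. Hence at most $(s-1)^R$ of the $\chi_i$ omit $b$ on $\{y_1,\dots,y_R\}$. Summing over $b$ gives at most $r(s-1)^R\le ct$.
\end{proof}

\section{Avoiding perfect trees repeatedly: proof of Theorem \ref{thm:tame}}\label{sec:tame}
We replace perfect trees by more general objects, called gauges. The point of the generalization is that it can be pulled back through our forcing: if no condition prevents the generic tree from yielding a gauge, then a gauge is available without the generic tree.

\subsection{Gauges and tame reals}
An \emph{$r$-colouring of level $N$} is a map $\chi:2^N\to r$, where $r\geq 2$. Longer strings take the colour of their $N$-bit prefix. For $k\ge0$ and $L\ge N$ define the clopen sets
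\[
\EE(\chi,k,L):=\{T\in\TT:\text{some colour occurs at most $k$ times in }T\cap2^L\}
\]
and $\EE(\chi):=\EE(\chi,0,N)$. Since the trees in $\TT$ are pruned, $\EE(\chi,k,L)$ decreases as $L$ grows.

A \emph{score} $\psi$ assigns a number $\psi_m(\OO)\in[0,1]$ to each $m\ge1$ and each clopen $\OO\subseteq\TT$, monotonically in $\OO$. It is \emph{$z$-effective} if the relation $\psi_m(\OO)<a$, for rational $a$, is $z$-c.e. Informally, $\psi_m(\OO)$ measures the extent to which a tree under construction can be confined to $\OO$ with the help of $m$ reservoirs. The letter $\eps$ always denotes a positive rational.

\begin{defi}
A score $\psi$ is an \emph{$\eps$-gauge} if the following hold.
\begin{enumerate}[(G1)]
\item Let $\theta\ge0$ be rational, and suppose that every $T\notin\OO$ belongs to at most $\theta t$ of the sets $\OO_1,\dots,\OO_t$. Then for all $m$ and all $n\ge(m+1)^t$,
\[
\frac1t\sum_{i=1}^t\psi_m(\OO_i)\le\psi_n(\OO)+\theta+\eps .
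\]
\item For all $m,\chi,k$ we have $\inf_L\psi_m(\EE(\chi,k,L))\le\psi_m(\EE(\chi))+\eps$.
\item For all $m$ and $r\ge2$ there is an $r$-colouring $\chi$ with $\psi_m(\EE(\chi))<\eps$.
\item If $\OO$ contains every $T\in\TT$ with $[T]\subseteq Q$, then $\psi_1(\OO)\ge1-\eps$.
\end{enumerate}
A real $z$ is \emph{$\eps$-tame} if there is no $z$-effective $\eps$-gauge. It is \emph{tame} if it is $\eps$-tame for some $\eps$.
\end{defi}

An $\eps$-tame real is $\eps'$-tame for each $\eps'<\eps$, and any real that it computes is $\eps$-tame.

\begin{proof}[Proof of Theorem \ref{thm:tame}(a) and (b)]
(a) Suppose that $\psi$ is an $\emptyset$-effective $1/2$-gauge. The colour classes of the colourings $\chi$ with $\psi_1(\EE(\chi))<1/2$ form a c.e.\ family. By (G3) it has members of arbitrarily small measure. By Lemma \ref{lem:small}, one such $\chi$ has a colour class $V$ with $\dbra{V}\cap Q=\emptyset$. Then $\EE(\chi)$ contains every $T\in\TT$ with $[T]\subseteq Q$, contrary to (G4).

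(b) By Lemma \ref{lem:univ} it suffices to show that a perfect tree $T$ with $[T]\subseteq Q$ is not tame. Put $\psi_m(\OO):=1$ if $T\in\OO$, and $\psi_m(\OO):=0$ otherwise. This score is $T$-computable, and (G1) and (G4) are immediate for every $\eps$. Axiom (G2) holds because the number of $L$-bit extensions in $T$ of each node of $T$ tends to infinity. Axiom (G3) holds because $T$ has at least $r$ nodes at some level.
\end{proof}

\subsection{Pulling back a gauge}
A \emph{$z$-family} is a family of scores $(\psi^S)_{S\in\TT}$ such that $\psi^S$ is $(z\oplus S)$-effective, uniformly in $S$. For such a family the sets $\{S:\psi^S_m(\OO)<a\}$ are open.

There are countably many $z$-families, and every $(z\oplus S)$-effective score equals $\psi^S$ for one of them. Indeed, any enumeration of upper bounds defines a score: take the infimum of $1$ and of the non-negative bounds enumerated for supersets of $\OO$.

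\begin{lem}[Pull-back]\label{lem:pull}
Let $(\psi^S)$ be a $z$-family, $C$ a positive closed set and $\eps<1$. Call $S$ \emph{good} if $\psi^S$ is an $\eps$-gauge. Suppose that for each $j\ge1$ and almost every $\bar w\in C^j$, the set $\cond{\bar w,X}$ contains a good tree for every positive closed $X\subseteq C$. Then $z$ is not $6\eps$-tame.
\end{lem}

The proof takes up this subsection and the next. By Lebesgue density there is $\tau$ with $\mu_\tau(C)\ge1-\eps$. Replace $C$ by $\{x:\tau x\in C\}$, and $\psi^S$ by the score of the tree with paths $\{\tau x:x\in[S]\}$. We may thus assume that
\[
\mu(C)\ge1-\eps .
\]

Call a tuple $\bar y$ from $C$ \emph{typical} if, for each $j\ge1$ and almost every $\bar w\in C^j$, the set $\cond{\bar y\bar w,X}$ contains a good tree for every positive closed $X\subseteq C$. The empty tuple is typical by hypothesis. By Fubini's theorem, so is almost every tuple from $C$. We claim:
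\begin{equation}\label{eq:dense}
\parbox{12cm}{if $\bar y$ is typical and $X\subseteq C$ is strongly positive, then the good trees are dense in $\cond{\bar y,X}$.}
\end{equation}
To see this, let $G$ be a prefix of a member of $\cond{\bar y,X}$. Form $\bar w$ by choosing a point of $X$ above each leaf of $G$ whose cylinder meets $X$. The possible choices have positive measure, so we can arrange that $\cond{\bar y\bar w,X\cap\dbra{G}}$ contains a good tree. This tree extends $G$ and lies in $\cond{\bar y,X}$.

{\bf The new score.} A pair $(X,a)$, with $X$ non-empty closed and $a\in[0,1]$, is \emph{valid for $(m,\OO)$} if $\psi^S_m(\OO)\ge a$ for every $S\in\TT$ with $[S]\subseteq X$. The \emph{trivial pair} $(2^\omega,0)$ is always valid. An \emph{$m$-certificate for $\OO$} is a list $(X_j,a_j)_{j<m}$ of pairs valid for $(m,\OO)$. Its \emph{value} is $\int f\,d\mu$, where
\[
f(x):=\max\big(\{0\}\cup\{a_j:x\in X_j\}\big).
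\]
Let $\varphi_m(\OO)$ be the supremum of the values of the $m$-certificates for $\OO$. This is monotone in $\OO$, so $\varphi$ is a score.

Code the $X_j$ by members of $\TT$. If a pair $(X,a)$ is not valid, this is witnessed by a computation on a finite tree whose leaves all lie in the tree of $X$. So the $m$-certificates for $\OO$ form a $\Pi^0_1(z)$ subset of the effectively compact space $(\TT\times[0,1])^m$, uniformly in $m$ and $\OO$. The value is the infimum over $u$ of the computable functions obtained by replacing each $X_j$ with the union of the cylinders of length $u$ that meet it. Hence the value is upper semicontinuous, the supremum is attained, and $\varphi$ is $z$-effective.

It remains to show that $\varphi$ is a $6\eps$-gauge. The inequality $\psi^S_m(\OO)\ge a$ defines a closed set of trees. So \eqref{eq:dense}, for the empty stem, gives:
\begin{equation}\label{eq:valid}
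\parbox{12cm}{if $X$ is closed, $\mu(C\cap X)>0$ and $\psi^S_m(\OO)\ge a$ for all \emph{good} $S$ with $[S]\subseteq X$, then $(\supp(C\cap X),\max(a,0))$ is valid for $(m,\OO)$.}
\end{equation}
When we apply this to a set with $\mu(C\cap X)=0$, we use the trivial pair instead.

{\bf Verification of (G1).} Let $\OO_1,\dots,\OO_t,\OO,\theta,m,n$ be as in (G1). For each $i$ take an optimal $m$-certificate for $\OO_i$, with function $f_i$, and append the trivial pair. For each of the $(m+1)^t$ ways to choose one pair $(X^i,a^i)$ from each list, put
\[
X:=\bigcap_iX^i\qquad\text{and}\qquad a:=\frac1t\sum_ia^i-\theta-\eps .
\]
Every good $S$ with $[S]\subseteq X$ has $\psi_n^S(\OO)\ge a$, by (G1) for $\psi^S$. So \eqref{eq:valid}, with padding by trivial pairs, yields an $n$-certificate for $\OO$. Its function is at least $\frac1t\sum_if_i-\theta-\eps$ almost everywhere on $C$. Therefore
\[
\varphi_n(\OO)\ge\frac1t\sum_i\varphi_m(\OO_i)-\theta-2\eps .
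\]

{\bf Verification of (G2).} Let $a:=\inf_L\varphi_m(\EE(\chi,k,L))$. The sets of $m$-certificates for $\EE(\chi,k,L)$ with value at least $a$ are non-empty, compact and decreasing in $L$. Let $(X_j,a_j)_{j<m}$ belong to all of them. Every good $S$ with $[S]\subseteq X_j$ has $\psi^S_m(\EE(\chi))\ge a_j-\eps$, by (G2) for $\psi^S$. So \eqref{eq:valid} gives $\varphi_m(\EE(\chi))\ge a-2\eps$.

{\bf Verification of (G4).} If $\OO$ is as in (G4), the pair $(\supp C,1-\eps)$ is valid for $(1,\OO)$ by \eqref{eq:valid}. So $\varphi_1(\OO)\ge1-2\eps$.

\subsection{Forcing all colours to appear}
We complete the proof of Lemma \ref{lem:pull} by verifying (G3). Fix $m,r$, and suppose for a contradiction that $\varphi_m(\EE(\chi))\ge6\eps$ for every $r$-colouring $\chi$.

The function $f$ of an optimal certificate for $\EE(\chi)$ is at least $4\eps$ on a set of measure at least $2\eps$, hence on a subset of $C$ of measure at least $\eps$. Put $\delta:=\eps/m$. Intersecting a suitable $X_j$ with $C$, we get a closed set $X_\chi\subseteq C$ such that
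\begin{equation}\label{eq:Xchi}
\mu(X_\chi)\ge\delta\qquad\text{and}\qquad \psi^S_m(\EE(\chi))\ge4\eps\ \text{ whenever }[S]\subseteq X_\chi .
\end{equation}
Let $R,t$ be given by Lemma \ref{lem:parts} for $r$ and $c:=\eps\delta/4$, and put
\[
n:=(m+1)^t,\qquad\delta':=2^{-t-2}\delta .
\]

The plan is to fix a stem that makes $R$ colours appear and is compatible with a positive proportion $\pi$ of the $X_\chi$. We have no control over $\pi$, but it will only affect the number $k$ of exceptional points. The constants $R,t,n,\delta'$ have been chosen before it.

{\bf Step 1: the stem.} \emph{There are a finite tree $G$, a leaf $\rho\in G$, a typical tuple $\bar y$ consisting of one real above each leaf of $G$, an $R$-colouring $\xi$, and $\pi>0$ such that:}
\begin{enumerate}[(i)]
\item \emph{$\psi^S_n(\EE(\xi))<\eps$ for all $S\succ G$;}
\item \emph{for infinitely many $N$, a proportion at least $\pi$ of the $r$-colourings $\chi$ of level $N$ satisfy $\bar y\subseteq X_\chi$ and $\mu_\rho(X_\chi)>\delta/2$.}
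\end{enumerate}

Let $\nu\in\MM(C,\delta)$. Its derivative with respect to $\mu$ is at least $\delta$ on a set of positive measure. By Lebesgue differentiation there is a typical $w\in\supp\nu$ such that $\nu(w\restr_u)>2^{-u}\delta/2$ for all large $u$. By \eqref{eq:dense} take a good $S\in\cond{w,\supp\nu}$, and by (G3) an $R$-colouring $\xi$ with $\psi^S_n(\EE(\xi))<\eps$. Every sufficiently high prefix $G$ of $S$ satisfies (i). Taking $G$ high enough and letting $\rho$ be its leaf below $w$, we have for some $\beta>0$:
\begin{equation}\label{eq:open}
\nu(\sigma)>\beta\ \text{ for all }\sigma\in G,\qquad\text{and}\qquad\nu(\rho)>\mu(\rho)\,\delta/2 .
\end{equation}
This is an open condition on $\nu$. By compactness, finitely many quadruples $(G,\xi,\rho,\beta)$ satisfying (i) suffice for all of $\MM(C,\delta)$. So we can fix one of them, and $\pi_0>0$, such that for infinitely many $N$ the measure $\mu\restr X_\chi$ satisfies \eqref{eq:open} for a proportion at least $\pi_0$ of the $r$-colourings $\chi$ of level $N$.

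Choose $\bar y$ uniformly at random from $\prod_{\sigma\in G}\dbra{\sigma}$. Let $p_N(\bar y)$ be the proportion of $r$-colourings of level $N$ that satisfy the two conditions in (ii). For infinitely many $N$, the expectation of $p_N$ is at least $\pi_0\beta^{|G|}$. By the reverse Fatou lemma, $\limsup_Np_N(\bar y)>0$ for a positive-measure set of $\bar y$. All such $\bar y$ lie in $C$, so one of them is typical. This completes Step 1.

Let $k$ be given by Lemma \ref{lem:parts} for this $\pi$, and let $\MM':=\MM\big(C\cap\dbra{\rho},\,\delta'\mu(\rho)\big)$.

{\bf Step 2: the branching.} \emph{There is $L$ such that for every $\nu\in\MM'$, some $S\in\cond{\bar y,\supp\nu}$ satisfies}
\begin{equation}\label{eq:branch}
\psi^S_n(\EE(\xi,k,L))<2\eps .
\end{equation}

Given $\nu\in\MM'$, take a good $S\in\cond{\bar y,\supp\nu}$. It extends $G$, so by (i) and (G2) it satisfies \eqref{eq:branch} for some $L$. This is guaranteed by some prefix $G'$ of $S$. If $\nu'$ is close enough to $\nu$, it gives positive measure to every leaf of $G'$ to which $\nu$ does. Then $\cond{\bar y,\supp\nu'}$ also has a member extending $G'$. Since \eqref{eq:branch} persists when $L$ increases, the compactness of $\MM'$ gives a single $L$.

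{\bf Step 3: the contradiction.} Fix $N\ge L$ as in (ii). Apply Lemma \ref{lem:parts} to the partition of $2^N$ into the $R$ colour classes of $\xi$, and to the set of colourings described in (ii). We get $\chi_1,\dots,\chi_t$ in this set. If $T\notin\EE(\xi,k,L)$, then $T\cap2^N$ has more than $k$ members in each class of $\xi$. Hence
\begin{equation}\label{eq:few}
\text{every $T\notin\EE(\xi,k,L)$ belongs to at most $ct$ of the sets $\EE(\chi_i)$.}
\end{equation}

Each $X_{\chi_i}$ has $\mu_\rho$-measure greater than $\delta/2$. So the reals that belong to at least $\delta t/4$ of them form a set of $\mu_\rho$-measure at least $\delta/4$. Hence there is $I\subseteq\{1,\dots,t\}$ with $|I|\ge\delta t/4$ such that
\[
X:=\dbra{\rho}\cap\bigcap_{i\in I}X_{\chi_i}\qquad\text{satisfies}\qquad\mu_\rho(X)\ge\delta' .
\]
Thus $\mu\restr X\in\MM'$. The inequality \eqref{eq:branch} is an open condition on $S$, so by Step 2 and \eqref{eq:dense} it holds for some \emph{good} $S\in\cond{\bar y,\supp X}$.

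For $i\in I$ we have $[S]\subseteq\bar y\cup X\subseteq X_{\chi_i}$, so $\psi^S_m(\EE(\chi_i))\ge4\eps$ by \eqref{eq:Xchi}. Also $ct\le\eps|I|$. By \eqref{eq:few} we may apply (G1) for $\psi^S$ to the sets $\EE(\chi_i)$, $i\in I$, with $\theta=\eps$. This gives
\[
4\eps\le\frac1{|I|}\sum_{i\in I}\psi^S_m(\EE(\chi_i))\le\psi^S_n(\EE(\xi,k,L))+2\eps<4\eps ,
\]
a contradiction. So (G3) holds for $\varphi$, and Lemma \ref{lem:pull} is proved.\qed

\subsection{Preserving tameness}
The pull-back lemma also shows that we may use random reals in our stems.

\begin{lem}\label{lem:random}
If $z$ is $6\eps$-tame and $\eps<1$, then for each $j$ and almost every $\bar x\in(2^\omega)^j$, the real $z\oplus\bar x$ is $\eps$-tame.
\end{lem}
\begin{proof}
The join preserves measure, so we may assume that $j=1$. For each index $e$, the set of $x$ such that the $e$th $(z\oplus x)$-effective score is an $\eps$-gauge is Borel. If the lemma fails, one of these sets contains a positive closed set $C$. Let $\psi^S$ be the $e$th $(z\oplus x)$-effective score, where $x$ is the leftmost path of $S$. This is a $z$-family, and every $S$ with $[S]\subseteq C$ is good. By Lemma \ref{lem:pull}, $z$ is not $6\eps$-tame.
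\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}(c)]
Choose $\eps<1/36$ so that $z$ is $36\eps$-tame. Call $\bar x$ \emph{admissible} if its entries are distinct and, for each $j\ge0$, the real $z\oplus\bar x\bar w$ is $6\eps$-tame for almost all $\bar w\in(2^\omega)^j$. The empty tuple is admissible by Lemma \ref{lem:random}. By Fubini's theorem, so is almost every extension of an admissible tuple.

A \emph{condition} is a pair $(\bar x,C)$ with $\bar x$ admissible and $C$ positive closed. Its \emph{extensions} are the conditions $(\bar x\bar w,X)$ with $\bar w\subseteq C$ and $X\subseteq C$.

Let $(\bar x,C)$ be a condition and $(\psi^S)$ a $z$-family. Assign to each $S$ the score $\psi^{S'}$, where $[S']=[S]\cup\bar x$. This is a $(z\oplus\bar x)$-family. Since $z\oplus\bar x$ is $6\eps$-tame, the hypothesis of Lemma \ref{lem:pull} fails for this family and $C$. So for some $j\ge1$ there is a non-null set of $\bar w\in C^j$, each having a positive closed $X\subseteq C$ such that
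\[
\psi^S\text{ is not an $\eps$-gauge for any }S\in\cond{\bar x\bar w,X}.
\]
Choose such a $\bar w$ with $\bar x\bar w$ admissible. Then $(\bar x\bar w,X)$ is an extension with a strictly longer stem.

Given a positive tree $T$, start with the empty stem and the reservoir $[T]$, and treat all $z$-families in turn. The compact sets $\cond{\bar x,C}$ of the resulting conditions are nested, so they have a common member $S$. It is a pruned subtree of $T$. Its paths include all the stems, so they are infinite in number. By construction $z\oplus S$ is $\eps$-tame.
\end{proof}

\subsection{The model for Theorem \ref{thm:model}}
Let $z_0:=\emptyset$, which is tame. Given a tame $z_n$ and a positive tree $T_n\le_Tz_n$, use Theorem \ref{thm:tame}(c) to obtain a pruned $S_n\subseteq T_n$ with infinitely many paths such that $z_{n+1}:=z_n\oplus S_n$ is tame. By dovetailing, arrange that each positive tree computable from some $z_i$ occurs as some $T_n$. Let
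\[
\II:=\{x:\exists n\ x\le_Tz_n\}.
\]
This is a Turing ideal, and each positive tree in $\II$ has a pruned subtree $S\in\II$ with infinitely many paths.

Such an $S$ has infinitely many nodes $\sigma$ with $\sigma0,\sigma1\in S$. The leftmost paths through the corresponding nodes $\sigma1$ are distinct, and they can be listed computably in $S$. So $\II$ satisfies $\PPm$.

Every member of $\II$ is tame, so by Theorem \ref{thm:tame}(b) there is no perfect pathwise-random tree in $\II$. In particular, a computable tree whose set of paths is $Q$ is a positive tree in $\II$ with no perfect subtree in $\II$. So $\PPs$ fails in $\II$.\qed

\section{Positive trees not computing perfect trees: Theorem \ref{thm:positive}}\label{sec:positive}
In \S\ref{sec:tame} we intersected $t$ reservoirs and kept only a small set. If the generic tree is to be positive, we can afford to lose only a little measure, so we need $t$ reservoirs that nearly coincide. To find them, we colour different parts of Cantor space at very different levels. A reservoir then has to avoid the colour in each part at a separate range of levels, and in one of these ranges it loses very little measure.

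\subsection{Staggered sets and thin families}
Fix $r\ge2$ and $\ell$, and list the $\ell$-bit strings as $\tau_1,\dots,\tau_n$. Given levels $\bar N=(N_1,\dots,N_n)$, all at least $\ell$, colour the $N_i$-bit extensions of $\tau_i$, for each $i$, independently and uniformly with $r$ colours. Let $V$ be the set of strings of colour $0$, and let $\Pr_{\bar N}$ denote its distribution. For a family $\Af$ of finite prefix-free sets put
\[
p_{r,\ell}(\Af):=\limsup_{N_1\to\infty}\ \limsup_{N_2\to\infty}\ \cdots\ \limsup_{N_n\to\infty}\ {\textstyle\Pr_{\bar N}}(V\in\Af).
\]
This is finitely subadditive in $\Af$. Suppose that families $\Af_y$ depend measurably on a point $y$ of a finite measure space, and that each $V\in\Af$ belongs to $\Af_y$ for a set of $y$ of measure at least $\gamma$. Then $n$ applications of the reverse Fatou lemma give
\begin{equation}\label{eq:fatou}
\gamma\cdot p_{r,\ell}(\Af)\le\int p_{r,\ell}(\Af_y)\,dy .
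\end{equation}

\begin{defi}
The family $\Af$ is \emph{thin} if for each $r\geq 2$ we have $p_{r,\ell}(\Af)=0$ for all large $\ell$. It is \emph{sound} if it contains every finite prefix-free $V$ with $\dbra{V}\cap Q=\emptyset$.
\end{defi}

\begin{lem}\label{lem:thin}
For almost every $x$, no $\Pi^0_1(x)$ family is both thin and sound.
\end{lem}
\begin{proof}
Otherwise there are uniformly $\Pi^0_1(x)$ families $\Af_x$ which are thin and sound for all $x$ in a Borel set $E$ of positive measure. By Lebesgue density we may assume that $\mu(E)\ge3/4$. The family
\[
\Af:=\big\{V:\mu(\{x:V\in\Af_x\})\ge3/4\big\}
\]
is $\Pi^0_1$ and sound. Each of its members belongs to $\Af_x$ for a set of $x\in E$ of measure at least $1/2$.

Fix $r$. By \eqref{eq:fatou} and dominated convergence,
\[
p_{r,\ell}(\Af)\le2\int_Ep_{r,\ell}(\Af_x)\,dx\longrightarrow0\qquad\text{as }\ell\to\infty .
\]
So $\Pr_{\bar N}(V\in\Af)<1/2$ for some $\ell$ and $\bar N$. By Markov's inequality, $\Pr_{\bar N}(\mu(V)\le2/r)\ge1/2$. Hence the c.e.\ complement of $\Af$ has a member of measure at most $2/r$. As $r$ was arbitrary, Lemma \ref{lem:small} contradicts the soundness of $\Af$.
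\end{proof}

\subsection{Forcing conditions}
In this section $\bar x$ is \emph{admissible} if, for each $j\ge0$ and almost all $\bar w\in(2^\omega)^j$, no $\Pi^0_1(\bar x\bar w)$ family is both thin and sound. By Lemma \ref{lem:thin} the empty tuple is admissible. By Fubini's theorem, so is almost every extension of an admissible tuple.

A \emph{condition} is a triple $(\bar x,C,d)$ with $\bar x$ admissible, $C$ closed and $0<d<\mu(C)$. Its \emph{members} are the $S\in\cond{\bar x,C}$ with $\mu([S])\ge d$. They form a non-empty compact set. Its \emph{extensions} are the conditions $(\bar x\bar w,X,d')$ with $\bar w\subseteq C$, $X\subseteq C$ and $d'\ge d$. Every member of an extension is a member of the original condition.

For a Turing functional $\Phi$ and a finite tree $G$ of height $u$, let $\Phi(G)$ be the set of strings that $\Phi$ accepts within $u$ steps, querying the oracle tree only on strings of length at most $u$. In this section $S$ is \emph{good for $\Phi$} if $\Phi(S)$ is a perfect tree with all its paths in $Q$.

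\begin{lem}\label{lem:main}
For each $\Phi$, every condition has an extension with no member that is good for $\Phi$.
\end{lem}

Fix $\Phi$, and suppose for a contradiction that every extension of $(\bar x,C,d)$ has a good member. We will define a $\Pi^0_1(\bar x)$ family that is thin and sound, contrary to the admissibility of $\bar x$.

Fix $\eps$ with $d\le\mu(C)-6\eps$. Fix a clopen set $D\supseteq C$ with $\mu(D-C)\le\eps$, and let $h:=\mu(D)$. So $d\le h-6\eps$.

Let $\nu\le\mu\restr C$. A finite tree $G$ of height $u$ \emph{fits $(\bar y,\nu)$ above $a$} if:
\begin{itemize}
\item the $u$-bit prefixes of the entries of $\bar y$ belong to $G$;
\item every other leaf of $G$ has positive $\nu$-measure;
\item $\nu(G)>a$.
\end{itemize}
This is an open condition on $\nu$. For any admissible $\bar y$ that extends $\bar x$ by points of $C$, and any $a\ge d$, we claim:
\begin{equation}\label{eq:fit}
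\parbox{12cm}{if $G$ fits $(\bar y,\nu)$ above $a$, there is a good $S\succ G$ all of whose prefixes fit $(\bar y,\nu)$ above $a$.}
\end{equation}
Indeed, let $X:=\dbra{G}\cap\supp\nu$, so that $\mu(X)\ge\nu(X)=\nu(G)>a$. Form $\bar w$ by choosing a point of $X$ above each leaf of positive $\nu$-measure, in such a way that $\bar y\bar w$ is admissible. Choose $d'\in[d,\mu(X))$ with $\mu(X)-d'<\nu(G)-a$. The extension $(\bar y\bar w,X,d')$ has a good member $S$. Then $S\succ G$ and $[S]\subseteq\bar y\cup\supp\nu$. Moreover $\nu([S])\ge\nu(X)-(\mu(X)-d')>a$. This proves \eqref{eq:fit}.

{\bf The family.} A tree $W\in\TT$ is a \emph{witness for $V$} if $\mu(D\cap[W])\ge h-\eps$, and $\Phi(G)\cap V=\emptyset$ for every finite tree $G$ such that
\begin{enumerate}[(a)]
\item each entry of $\bar x$ has a prefix in $G$, and all other leaves of $G$ belong to $W$;
\item $\mu(D\cap\dbra{G})>h-5\eps$.
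\end{enumerate}
Let $\Af$ be the family of finite prefix-free sets that have a witness. The witnesses for $V$ form a $\Pi^0_1(\bar x)$ subset of $\TT$, uniformly in $V$. By compactness, $\Af$ is $\Pi^0_1(\bar x)$.

To see that $\Af$ is sound, let $W$ be the pruned tree of $\supp C$. Then $\mu(D\cap[W])=\mu(C)\ge h-\eps$. Any $G$ satisfying (a) and (b) fits $(\bar x,\mu\restr C)$ above $h-6\eps$. By \eqref{eq:fit} it is a prefix of a good tree, so every string in $\Phi(G)$ has an extension in $Q$. Hence $W$ is a witness for every $V$ with $\dbra{V}\cap Q=\emptyset$.

\subsection{The family is thin}
For each $V\in\Af$ fix a witness $W_V$, and let $X_V:=C\cap[W_V]$. Then $\mu(X_V)\ge h-2\eps$. Fix $r\geq 2$ and let $s:=3r^2$.

{\bf Step 1: the stem.} Let $\nu\in\MM(C,h-2\eps)$. The finite tree of height $0$ fits $(\bar x,\nu)$ above $h-3\eps$. By \eqref{eq:fit}, some $G$ fits $(\bar x,\nu)$ above $h-3\eps$ and has at least $s$ strings of a common length in $\Phi(G)$. By compactness this length can be bounded by some $\ell_0$ that does not depend on $\nu$.

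Fix any $\ell\ge\ell_0$. We show that $p_{r,\ell}(\Af)=0$, so suppose otherwise.

Perfect trees are pruned. So a second application of \eqref{eq:fit} gives, for each $\nu\in\MM(C,h-2\eps)$, a finite tree $G$ that fits $(\bar x,\nu)$ above $h-3\eps$ and has $|\Phi(G)\cap2^\ell|\ge s$. Let $G^-$ be the set of leaves of $G$ that are not prefixes of entries of $\bar x$. For some $\beta>0$, every member of $G^-$ has $\nu$-measure greater than $\beta$. By compactness, finitely many pairs $(G,\beta)$ suffice for all $\nu$. By subadditivity we can fix one pair such that $p_{r,\ell}$ is positive on the family of $V\in\Af$ for which it works with $\nu=\mu\restr X_V$.

Choose $\bar w$ uniformly at random from $\prod_{\sigma\in G^-}\dbra{\sigma}$. For each $V$ in that family, $\bar w\subseteq X_V$ holds with probability at least $\beta^{|G^-|}$. By \eqref{eq:fatou} we can fix $\bar w\subseteq C$ and $\pi>0$ such that $\bar y:=\bar x\bar w$ is admissible and
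\[
p_{r,\ell}(\BB)>\pi,\qquad\text{where}\qquad\BB:=\big\{V\in\Af:\bar w\subseteq X_V\ \wedge\ \mu(X_V\cap\dbra{G})>h-3\eps\big\}.
\]
The leaves of $G$ are now exactly the prefixes, of the appropriate length, of the entries of $\bar y$. Fix a set $J$ of $s$ indices $i$ with $\tau_i\in\Phi(G)$.

{\bf Step 2: the branching.} Let $\MM':=\MM(C\cap\dbra{G},h-4\eps)$. Say that a finite tree $G'$ is \emph{$(k,N)$-wide} if, for every $i\in J$, the set $\Phi(G')$ contains more than $k$ extensions of $\tau_i$ of length $N$. We claim that there are functions $L(k)$ and $u(k,N)$ such that
\begin{equation}\label{eq:wide}
\parbox{12cm}{for all $k$, all $N\ge L(k)$ and all $\nu\in\MM'$, some $(k,N)$-wide tree of height at most $u(k,N)$ fits $(\bar y,\nu)$ above $h-5\eps$.}
\end{equation}
Indeed, $G$ fits $(\bar y,\nu)$ above $h-5\eps$ for each $\nu\in\MM'$. By \eqref{eq:fit} and perfectness, some $G'$ fits in the same sense and is $(k,N')$-wide for some $N'$. By compactness we may bound $N'$ by a number $L(k)$ that does not depend on $\nu$. Given $N\ge L(k)$, apply \eqref{eq:fit} to $G'$ to get a $(k,N)$-wide tree that fits. By compactness again, its height can be bounded independently of $\nu$.

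{\bf Step 3: the levels.} Let $u_0:=0$. For $i=1,\dots,n$ in turn:
\begin{itemize}
\item let $\pi_i:=\pi\big/\big(s\cdot2^{2^{u_{i-1}}}\big)$, and let $k_i$ be the bound of Lemma \ref{lem:cover} for density $\pi_i$;
\item choose $N_i\ge\max(\ell,L(k_i))$ so that, with $N_1,\dots,N_i$ fixed, the remaining iterated limit superior in $p_{r,\ell}(\BB)$ still exceeds $\pi$;
\item let $u_i:=\max(u_{i-1},u(k_i,N_i))$.
\end{itemize}
In the end $\Pr_{\bar N}(V\in\BB)>\pi$.

For $V\in\BB$ and $0\le i\le n$, put $D_i(V):=D\cap\dbra{W_V\cap2^{u_i}}$. These sets decrease with $i$, from $D$ to a set of measure at least $h-\eps$. Since $|J|=s$, some $i\in J$ has $\mu(D_{i-1}(V)-D_i(V))\le\eps/s$. For each $i$, there are at most $2^{2^{u_{i-1}}}$ possibilities for $D_{i-1}(V)$. So we can fix $i\in J$ and a clopen set $D^*$ such that, with $\Pr_{\bar N}$-probability at least $\pi_i$,
\begin{equation}\label{eq:event}
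V\in\BB,\qquad D_{i-1}(V)=D^*,\qquad\mu(D^*-D_i(V))\le\eps/s .
\end{equation}

{\bf Step 4: the contradiction.} Fix the colours of the strings that do not extend $\tau_i$, in such a way that \eqref{eq:event} has conditional probability at least $\pi_i$. Apply Lemma \ref{lem:cover} to the colourings of the $N_i$-bit extensions of $\tau_i$. We get $V_1,\dots,V_s$ satisfying \eqref{eq:event}, whose union contains all but at most $k_i$ of these extensions. Let
\[
X:=C\cap\dbra{G}\cap\bigcap_{j=1}^sD_i(V_j).
\]
Since $X_{V_1}\subseteq C\cap D^*$ and $V_1\in\BB$, we have $\mu(C\cap\dbra{G}\cap D^*)>h-3\eps$. So $\mu(X)>h-4\eps$ by \eqref{eq:event}, and $\mu\restr X\in\MM'$. By \eqref{eq:wide}, some $(k_i,N_i)$-wide tree $G'$ of height at most $u_i$ fits $(\bar y,\mu\restr X)$ above $h-5\eps$.

We check that $G'$ satisfies (a) and (b) with respect to each witness $W_{V_j}$. Clause (b) holds because $X\subseteq D$. For (a), consider a leaf of $G'$ that is not a prefix of an entry of $\bar x$. It may be a prefix of an entry of $\bar w$, and then it is in $W_{V_j}$ because $\bar w\subseteq X_{V_j}$. Otherwise its cylinder meets $X\subseteq\dbra{W_{V_j}\cap2^{u_i}}$, and then it is in $W_{V_j}$ because its length is at most $u_i$.

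It follows that $\Phi(G')$ is disjoint from every $V_j$. But $\Phi(G')$ contains more than $k_i$ extensions of $\tau_i$ of length $N_i$, a contradiction. So $p_{r,\ell}(\Af)=0$ for all $\ell\geq\ell_0$. Thus $\Af$ is thin, and Lemma \ref{lem:main} is proved.\qed

\subsection{Proofs of Theorem \ref{thm:positive} and Corollary \ref{cor:covering}}
Given a positive tree $T$, start with the condition that has empty stem, reservoir $[T]$ and $d=\mu([T])/2$. Apply Lemma \ref{lem:main} to each Turing functional in turn. By compactness, some $S$ is a member of all the resulting conditions. It is a positive pruned subtree of $T$ that computes no perfect tree with all paths in $Q$. By Lemma \ref{lem:univ} it computes no perfect pathwise-random tree. If $[T]=Q$, then $S$ also has finite deficiency. This proves Theorem \ref{thm:positive}.

For Corollary \ref{cor:covering}, list the computable positive trees as $T_0,T_1,\dots$, and choose $\sigma_e$ with $\mu_{\sigma_e}([T_e])\ge1-2^{-e-2}$. These choices need not be effective. The closed set
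\[
C:=\Big\{\bigoplus_ex_e:\ \forall e\ \ \sigma_ex_e\in[T_e]\Big\}
\]
has measure at least $1/2$. Apply Theorem \ref{thm:positive} to its tree to obtain $S$.

The projection of $[S]$ to the $e$th column is closed and has measure at least $\mu([S])$. Since $S$ is pruned, the pruned tree of this projection is $S$-computable. Prefixing it by $\sigma_e$ gives a positive pruned subtree of $T_e$. So $S$ has the continuous covering property.

A tree with positive measure above each of its nodes is perfect. So the strong property, applied to a computable tree whose set of paths is $Q$, would give an $S$-computable perfect pathwise-random tree. There is none.\qed

\section{Conclusion}
We have shown that $\PPm$ does not imply $\PPs$, which completes the separation of the principles in \eqref{eq:chain}. For a single oracle we obtained more: even a pruned tree of random reals with positive measure need not compute a perfect one.

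We were not able to combine the two results. The principle $\WSWWKL$ of \cite{GMN} says that every positive tree has a positive pruned subtree. Its strengthening $\SWWKL$ asks for positive measure above each node, and implies $\PPs$. Theorem \ref{thm:positive} shows that a single application of $\WSWWKL$ does not suffice to solve $\PPs$, or therefore $\SWWKL$. It does not provide an $\omega$-model. The preservation argument of \S\ref{sec:tame} depends on shrinking a reservoir to a set of small measure, and the forcing of \S\ref{sec:positive} does not allow this. We do not know whether $\WSWWKL$ implies $\PPs$ over $\RCA$, and our results leave open the question from \cite{GMN} of whether it implies $\SWWKL$.

\begin{thebibliography}{99}
\bibitem{BW} G.~Barmpalias and W.~Wang. Pathwise-randomness and models of second-order arithmetic. arXiv:2104.12066.
\bibitem{BZ1} G.~Barmpalias and X.~Zhang. Growth and irreducibility in path-incompressible trees. arXiv:2206.15425.
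\bibitem{BZ2} G.~Barmpalias and X.~Zhang. Dimensionality and randomness. arXiv:2405.06961.
\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah. Jumping with random reals. \emph{Ann.\ Pure Appl.\ Logic} 48, 1990.
\bibitem{BrJ} J.~Brendle and H.~Judah. Perfect sets of random reals. arXiv:math/9209205.
\bibitem{CLWY} C.~T.~Chong, W.~Li, W.~Wang and Y.~Yang. On the computability of perfect subsets of sets with positive measure. \emph{Proc.\ Amer.\ Math.\ Soc.} 147:4021--4028, 2019.
\bibitem{DH} R.~Downey and D.~Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.
\bibitem{Frankl} P.~Frankl. The shifting technique in extremal set theory. In \emph{Surveys in Combinatorics 1987}. Cambridge University Press, 1987.
\bibitem{GMN} N.~Greenberg, J.~S.~Miller and A.~Nies. Highness properties close to PA-completeness. arXiv:1912.03016.
\bibitem{HJS} D.~Hirschfeldt, C.~Jockusch and P.~Schupp. Coarse computability, the density metric, Hausdorff distances between Turing degrees, perfect trees, and reverse mathematics. arXiv:2106.13118.
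\bibitem{Kelley} J.~L.~Kelley. Measures on Boolean algebras. \emph{Pacific J.\ Math.} 9, 1959.
\bibitem{Liu} L.~Liu. A computable analysis of majorizing martingales. \emph{Bull.\ London Math.\ Soc.}, 2021. See also arXiv:2001.09709.
\bibitem{Simpson} S.~G.~Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.
\bibitem{Wang} W.~Wang. Jumps and iterated jumps of perfect subtrees of positive trees. arXiv:2610.25769.
\end{thebibliography}
\end{document}
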